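\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Discreteness and rationality: a short proof]{A short proof that $F$-thresholds are discrete and rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blickle, Musta\c{t}\u{a} and Smith proved that the $F$-jumping
exponents of an ideal in a regular $F$-finite ring, essentially of
finite type over a field, are discrete and rational. We show that
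both assertions follow formally, in about a page, from two elementary
identities for test ideals. The argument needs neither degree bounds
nor a reduction to polynomial rings or principal ideals, and it
applies to every regular $F$-finite ring.
\end{abstract}

\maketitle

\section{Introduction}

The multiplier ideals $\mathcal{J}(\fra^t)$ of an ideal $\fra$ on a
smooth complex variety can all be read off from one log resolution.
If $N$ is a common multiple of the multiplicities of $\fra$ along the
components of its inverse image, then $\mathcal{J}(\fra^t)$ can change
only when $t\in\frac1N\ZZ$. For this reason the jumping coefficients
of \cite{ELSV} are rational and do not accumulate.

In characteristic $p>0$ the corresponding objects are the test ideals
$\tau(\fra^t)$ of Hara and Yoshida \cite{HY}. In a regular ring, the
exponents at which they jump are the $F$-thresholds of \cite{MTW}.
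Here the definition suggests no candidate for $N$. Nevertheless,
Blickle, Musta\c{t}\u{a} and Smith showed in
\cite[Theorem~3.1]{BMS1} that these exponents are discrete and
rational whenever the ring is regular, $F$-finite and essentially of
finite type over a field.

The proofs known to us are of two kinds. Those of the first kind
bound the degrees of generators of test ideals. In \cite{BMS1} this is
done in a polynomial ring, and the result is carried over to other
rings by a formula comparing test ideals under a closed embedding.
Blickle \cite{Bli}, building on Anderson \cite{And}, obtained the
bound directly on an algebra of finite type, by filtering the algebra
and proving that $p^{-1}$-linear maps contract the filtration (see
also \cite[\S 9.3]{BS}). This seems to be the simplest approach so far.
Proofs of the second kind dispense with the ground field, but start
with principal ideals. For these one uses $D$-modules \cite{BMS2}, or
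the stabilization theorem of Hartshorne--Speiser, Lyubeznik and Gabber
\cite{KLZ,BSTZ}, together with a separate argument against irrational
accumulation points. Schwede and Tucker \cite[Theorem~B]{ST} then
reached arbitrary ideals, even in $F$-finite normal
$\mathbb{Q}$-Gorenstein domains, by applying the principal case and
Serre vanishing on the normalized blow-up. Ajit and Simper \cite{AS}
gave another reduction to the principal case, through the extended
Rees algebra.

Once discreteness is known, the standard way to obtain rationality
rests on the identities
\begin{equation}\label{two}
\tau(\fra^t)=\tau(\fra^{pt})^{[1/p]}
\qquad\text{and}\qquad
\tau(\fra^{t+1})=\fra\cdot\tau(\fra^t)\ \text{ for } t\gg0,
\end{equation}
each of which is proved in two lines. The point of this note is that
\emph{these identities already imply discreteness}. We consider the
ideal of elements $y$ such that $y\cdot\tau(\fra^s)\subseteq\tau(\fra^t)$
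whenever $s$ and $t$ lie strictly between the same two consecutive
multiples of $1/N$. We choose $N$ to make this ideal as large as
possible, and show that it is then the unit ideal. Thus the
presentation over a field, the filtration and the degree estimate can
all be dropped, and no further property of test ideals takes their
place. We do not even need to know that test ideals are right
continuous, or that they commute with localization or completion. The
finite type hypothesis is never used, so the statement we obtain is
the regular case of the theorem of Schwede and Tucker.

The individual devices in the proof are borrowed. The pigeonhole
argument for rationality is that of \cite{BMS1}. The passage from an
element to its square comes from Gabber's proof of the stabilization
theorem \cite[Lemma~13.1]{Gab}, as presented in \cite[\S 2]{BB}.
Localizing at a minimal prime to get finite length occurs both there
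and in \cite[Lemma~2.13]{BMS2}, and the latter paper also uses
rationality in a localization to prove discreteness in the original
ring. What appears to be new is the choice of $N$ by maximality,
together with the use of Gabber's device on all the intervals
$(\frac{j-1}{N},\frac jN)$ at once. With this arrangement the test
ideals need not be the iterated images of a single operator, and so
$\fra$ need not be principal.

Section~\ref{sec.test} contains the definitions and a proof of
(\ref{two}), and Section~\ref{sec.main} contains the proof of the
theorem. Apart from textbook commutative algebra, the only result
quoted in these proofs is Kunz's theorem.

\section{Frobenius roots and generalized test ideals}\label{sec.test}

The material of this section is standard, and the definitions are
those of \cite{BMS1}. We include the proofs so that the whole argument
can be checked here.

Throughout, $R$ is a Noetherian regular ring of prime characteristic
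$p$ which is $F$-finite, meaning that its Frobenius endomorphism is
finite. The letters $q$ and $q'$ stand for powers of $p$, and
$J^{[q]}$ is the extension of an ideal $J$ along the map
$x\mapsto x^q$. By Kunz's theorem \cite{Kunz}, the Frobenius
endomorphism of a regular ring is flat. Hence $x\mapsto x^q$ makes $R$
a finitely generated projective $R$-module, and for all ideals $J_i$,
$J$ and $\frc$ we have
\begin{equation}\label{flat}
\Big(\bigcap_i J_i\Big)^{[q]}=\bigcap_i J_i^{[q]}
\qquad\text{and}\qquad
(J:\frc)^{[q]}=(J^{[q]}:\frc^{[q]}).
\end{equation}
Indeed, the equality $(\bigcap_iJ_i)M=\bigcap_iJ_iM$ holds for free
modules $M$ and passes to direct summands, while colons by finitely
generated ideals commute with flat extension.

\subsection{Frobenius roots}
By the first formula in (\ref{flat}), among the ideals $J$ such that
$J^{[q]}$ contains a given ideal $\frb$ there is a smallest one. It is
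written $\frb^{[1/q]}$, and it is characterized by
\begin{equation}\label{adj}
\frb^{[1/q]}\subseteq J\quad\Longleftrightarrow\quad\frb\subseteq J^{[q]}.
\end{equation}
This operation preserves inclusions, and $R^{[1/q]}=R$.

\begin{lemma}\label{roots}
For all ideals $\frb$ and $\frc$ we have
\begin{enumerate}
\item[(1)] $(\frb^{[1/q]})^{[1/q']}=\frb^{[1/qq']}$;
\item[(2)] $(\frc^{[q]}\cdot\frb)^{[1/q]}=\frc\cdot\frb^{[1/q]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be any ideal. By (\ref{adj}), each side of (1) lies in $J$
exactly when $\frb\subseteq J^{[qq']}$, and each side of (2) lies in
$J$ exactly when $\frb$ is contained in
$(J^{[q]}:\frc^{[q]})=(J:\frc)^{[q]}$.
\end{proof}

\subsection{Test ideals}
Fix an ideal $\fra$ generated by $m\geq1$ elements, and let $t>0$ be
real. For $\frc=\fra^{\lceil tq\rceil}$ the lemma gives
\[
\frc^{[1/q]}=(\frc^{[p]})^{[1/pq]}\subseteq(\fra^{\lceil tpq\rceil})^{[1/pq]}.
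\]
So the ideals $(\fra^{\lceil tq\rceil})^{[1/q]}$ increase with $q$,
and are therefore eventually constant.

\begin{definition}
The \emph{test ideal} $\tau(\fra^t)$, abbreviated to $\tau(t)$, is the
value of $(\fra^{\lceil tq\rceil})^{[1/q]}$ for $q\gg0$. The
\emph{$F$-jumping exponents} of $\fra$ are $0$ and those $c>0$ for
which $\tau(t)\neq\tau(c)$ whenever $0<t<c$.
\end{definition}

Clearly $\tau(s)\supseteq\tau(t)$ if $s\leq t$. We now prove the
identities (\ref{two}). The first can be found in \cite[\S2]{KLZ}, and
the second is the version of Skoda's theorem due to Hara and Takagi
\cite{HT}.

\begin{proposition}\label{identities}
The test ideals of $\fra$ satisfy
\begin{enumerate}
\item[(1)] $\tau(t)=\tau(pt)^{[1/p]}$ for $t>0$;
\item[(2)] $\tau(t+1)=\fra\cdot\tau(t)$ for $t\geq m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $q\gg0$. By Lemma~\ref{roots}(1), both sides of (1) equal
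$(\fra^{\lceil tpq\rceil})^{[1/pq]}$. For (2), put
$r=\lceil tq\rceil\geq mq$. A monomial of degree $r+q$ in the $m$
generators has an exponent at least $q$, so
$\fra^{r+q}=\fra^{[q]}\cdot\fra^r$, and Lemma~\ref{roots}(2) applies.
\end{proof}

\section{Discreteness and rationality}\label{sec.main}

For a positive integer $N$, we refer to the open intervals
$(\frac{j-1}{N},\frac jN)$, where $j=1,2,\ldots$, as
\emph{$N$-cells}. The following statement contains
\cite[Theorem~3.1]{BMS1}.

\begin{theorem}\label{main}
For every ideal $\fra$ in a regular $F$-finite ring $R$ there is a
positive integer $N$ such that $\tau(\fra^t)$ is constant on each
$N$-cell. Hence the $F$-jumping exponents of $\fra$ lie in
$\frac1N\ZZ$. In particular,
\begin{enumerate}
\item[(1)] a bounded interval contains only finitely many of them;
\item[(2)] all of them are rational.
\end{enumerate}
\end{theorem}

Let us say that $y\in R$ \emph{kills} an interval
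$I\subseteq(0,\infty)$ if
\[
y\cdot\tau(s)\subseteq\tau(t)\quad\text{for all } s,t\in I.
\]
The elements that kill $I$ form an ideal. Note also that the ideals
$\tau(t)$ with $t$ in a nonempty interval form a chain, which has a
largest member because $R$ is Noetherian.

\begin{lemma}\label{rules}
Let $I$ and $I'$ be intervals in $(0,\infty)$, and let $y\in R$.
\begin{enumerate}
\item[(1)] If $y^p$ kills $pI$, then $y$ kills $I$.
\item[(2)] If $y$ kills $I$ and $I\subseteq[m,\infty)$, then $y$ kills
$I+1$.
\item[(3)] If $y$ kills $I$ and $I'$, and these intervals meet, then
$y^2$ kills $I\cup I'$.
\item[(4)] If $P$ is a prime ideal and $I=(a,b]$, then the
localization $\tau(t)_P$ is constant on $I$ if and only if some element
outside $P$ kills $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $(-)^{[1/p]}$ to $y^p\tau(ps)\subseteq\tau(pt)$, using
Lemma~\ref{roots}(2) and Proposition~\ref{identities}(1). For (2),
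multiply $y\tau(s)\subseteq\tau(t)$ by $\fra$ and use
Proposition~\ref{identities}(2). For (3), if $u\in I\cap I'$ then
$y^2\tau(s)\subseteq y\tau(u)\subseteq\tau(t)$ for all
$s,t\in I\cup I'$. For (4), let $J$ be the largest test ideal on $I$.
Both conditions say that the finitely generated module $J/\tau(b)$
vanishes after localizing at $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\frb_N$ be the ideal of elements that kill every $N$-cell. We
have to find $N$ with $\frb_N=R$. Since $R$ is Noetherian, we may
choose $N$ so that $\frb=\frb_N$ is maximal among these ideals. Every
$kN$-cell lies in an $N$-cell, so $\frb_N\subseteq\frb_{kN}$.
Consequently, replacing $N$ by a multiple does not change $\frb$.

Assume that $\frb\neq R$, and let $P$ be a prime minimal over $\frb$.
Let $\Sigma$ be the set of $t>0$ at which the function
$t\mapsto\tau(t)_P$ is not locally constant.

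\smallskip
\emph{Step 1: $\Sigma$ meets each bounded interval in a finite set.}
If $J$ is the largest test ideal on a given $N$-cell, then all test
ideals on that cell lie between $\frb J$ and $J$. The module
$(J/\frb J)_P$ has finite length, because $(R/\frb)_P$ is Artinian. So
the monotone function $\tau(t)_P$ takes finitely many values on the
cell, and the cell contains finitely many points of $\Sigma$.

\smallskip
\emph{Step 2: we may assume that $\Sigma\subseteq\frac1N\ZZ$.}
By parts (1), (2) and (4) of Lemma~\ref{rules}, if $t\in\Sigma$ then
$pt\in\Sigma$, and also $t-1\in\Sigma$ provided that $t>m+1$. Thus the
image of $\Sigma$ in $\RR/\ZZ$ is stable under multiplication by $p$,
and it equals the image of the finite set $\Sigma\cap(0,m+1]$. Each of
its finitely many elements $\alpha$ therefore satisfies
$p^e\alpha=p^{e'}\alpha$ for some $e\neq e'$, and so has finite order.
We replace $N$ by a multiple divisible by all these orders. Now
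$\tau(t)_P$ is constant on every $N$-cell.

\smallskip
\emph{Step 3: some element outside $P$ kills every $N$-cell.}
We exhaust the $j$-th cell by the intervals
\[
I_{j,e}=\Big(\frac{j-1}{N},\,\frac{j-p^{-e}}{N}\Big],\qquad e\geq2.
\]
By Lemma~\ref{rules}(4), each $I_{j,2}$ is killed by an element
outside $P$. Taking a product, we get $y\notin P$ that kills $I_{j,2}$
for all $j\leq(m+1)N$. Since $I_{j+N,2}=I_{j,2}+1$,
Lemma~\ref{rules}(2) shows that $y$ kills $I_{j,2}$ for every $j$.

We prove by induction on $e\geq 2$ that $y^2$ kills $I_{j,e}$ for
every $j$. This is clear for $e=2$. If it holds for $e$, then $y^p$,
being a multiple of $y^2$, kills $I_{pj,e}$. By Lemma~\ref{rules}(1),
$y$ kills
\[
\frac1p\,I_{pj,e}=\Big(\frac{j-p^{-1}}{N},\,\frac{j-p^{-e-1}}{N}\Big].
\]
This interval meets $I_{j,2}$, and their union is $I_{j,e+1}$. By
Lemma~\ref{rules}(3), $y^2$ kills $I_{j,e+1}$, which finishes the
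induction.

Any two points of the $j$-th cell lie in a common $I_{j,e}$, so $y^2$
kills every $N$-cell. This means that $y^2\in\frb\subseteq P$,
although $y\notin P$. Therefore $\frb=R$.
\end{proof}

The same denominator works for the $F$-thresholds, which are defined
in \cite{MTW,BMS1} as follows. Given an ideal $J$ whose radical
contains $\fra$, let $\nu(q)$ be the largest $r\geq 0$ with
$\fra^r\not\subseteq J^{[q]}$, or $0$ if there is none. Then
$c^J(\fra)=\lim_{q\to\infty}\nu(q)/q$.

\begin{corollary}
With $N$ as in Theorem~\ref{main}, every $F$-threshold $c^J(\fra)$
lies in $\frac1N\ZZ$.
\end{corollary}

\begin{proof}
If $t>c^J(\fra)$, then $\lceil tq\rceil>\nu(q)$ for $q\gg0$, and so
$\tau(t)\subseteq J$ by (\ref{adj}). If $0<t<c^J(\fra)$, then
$1\leq\lceil tq\rceil\leq\nu(q)$ for $q\gg0$, and so
$\tau(t)\not\subseteq J$. Hence $c^J(\fra)$ belongs to no $N$-cell.
\end{proof}

\begin{remark}
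The proof of Theorem~\ref{main} applies to any nonincreasing family of
ideals $\tau(t)$ in a Noetherian ring that obeys parts (1) and (2) of
Lemma~\ref{rules}. Moreover, $F$-finiteness served only to guarantee
that the ideals $\frb^{[1/q]}$ exist. The theorem therefore holds for
all ideals in any regular ring where they exist. This is condition
$(*)$ of \cite{KLZ}, which is satisfied, for example, by complete
regular local rings with arbitrary residue field \cite[\S4]{KLZ}. Some
hypothesis on the ring is needed: Ajit \cite{Aji} has shown that
$F$-jumping exponents can be irrational outside the
$\mathbb{Q}$-Gorenstein setting.
\end{remark}

\begin{remark}
Since $N$ is chosen by the ascending chain condition, the argument
gives no estimate for it. For ideals in a polynomial ring, the degree
method has the advantage of bounding the denominators explicitly; see
\cite[Proposition~3.8]{BMS1}.
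\end{remark}

\end{document}
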